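\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\co}{\operatorname{co}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title{A Short Proof of the Nonsmooth Maximum Principle\\
for Optimal Control Problems with Time Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the nonsmooth Maximum Principle of Boccia and Vinter
for fixed end-time problems with delays in state and control. One application
of Ekeland's theorem produces one inequality, from which the necessary
conditions are read off. No differential equation is solved, and no relaxation
or smoothing is used. If the delays span a space of dimension at most two over
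the rationals, we obtain the theorem as originally stated. For every other set
of delays we show, by a counterexample, that the original statement is false:
its integral Weierstrass condition admits too many comparison controls. For
those delays we prove that condition under an integrability proviso on the
comparison control, and all the other assertions without change.
\end{abstract}

\section{Introduction}

The subject of this paper is the minimization of a cost
\[
g(x(S),x(T))+\int_{S-h}^{S}\Lambda(t,d(t))\,dt+\int_S^T L(t,x[t],u[t])\,dt
\]
over solutions of a controlled delay differential equation
\[
\dot x(t)=f(t,x[t],u[t]),\qquad u(t)\in U(t),\qquad (x(S),x(T))\in C .
\]
The delays $0=h_0<h_1<\dots<h_N=h$ are fixed, and for any function $z(.)$ we put
\[
z[t]:=(z(t-h_0),\dots,z(t-h_N)).
\]
The history $d(t)\in D(t)$ of the pair $(x,u)$ on $[S-h,S]$ is also to be
chosen. The data are only Lipschitz continuous in the state and measurable in
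the other variables. We call the dimension of the rational span of
$h_1,\dots,h_N$ the \emph{rank} of the delays. It is at most $N$, and
commensurate delays have rank one.

Boccia and Vinter \cite[Thm.~2.1]{BV} extended Clarke's nonsmooth Maximum
Principle \cite{C76} to this problem, with the Weierstrass condition in integral
form. (See also the journal article \cite{BV17}, and \cite{FM} for later
developments. Our comparisons refer only to the preprint \cite{BV}.) Their proof
removes auxiliary hypotheses in five steps. It uses a Filippov-type existence
theorem, three applications of Ekeland's theorem, inf convolution, exact
penalization, state augmentation and a weak limit of chattering controls. For
delay-free problems, with state constraints allowed, Ioffe \cite{Ioffe} gives a
streamlined proof by reduction to unconstrained minimization. It calls on a
relaxation theorem, an estimate of the distance to the set of trajectories, and
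subdifferential calculus in function spaces. The present proof needs none of
these tools apart from a single use of Ekeland's theorem. Its main features,
and their sources, are the following.

{\it One Penalty:} The endpoints and the state arguments of $(f,L)$ are made
into independent variables, so that the trajectory is given by an integral. We
then penalize the cost and all the constraints together by one Hilbert space
norm. The normalized residual at an Ekeland point is the multiplier. Freeing the
state arguments is Clarke's decoupling technique \cite{C93,Vinter}, which is
also used in \cite{BV}. The metric on controls is Ekeland's \cite{Ekeland},
the lowering of the optimal cost is a device of Clarke's, and norm penalties of
this kind are familiar from infinite-dimensional control \cite{LY}. Combining
them lets us treat nonsmooth costs and general endpoint constraints at once.

{\it Summation in Place of Chattering:} We cut the time axis into small sets
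that are nearly invariant under the delays, change the control on one set at a
time, and add the resulting inequalities. The linear terms add up to the
integral Weierstrass condition and the sum of the quadratic terms tends to zero.
The idea of obtaining nearly invariant sets from simultaneous Diophantine
approximation is due to Warga and Zhu \cite{WZ}, and is used in \cite{BV}.

{\it Unbounded Data:} As in \cite{BV}, integrability is assumed only along the
optimal process. We deal with this by the customary reduction to finitely many
controls (cf.\ \cite{Ioffe}), together with a truncation. At this point the
original statement needs a correction. It holds as it stands when the rank is at
most two (Thm.~\ref{main}) and fails whenever the rank is larger
(Thm.~\ref{counter}).

{\it Notation}: $\B$ is the closed Euclidean unit ball, $\chi_A$ is the
indicator function of $A$, and $a^+:=\max\{a,0\}$. A selector is a measurable
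selection of a multifunction. We write $\partial\psi$ for the limiting
subdifferential, $N_C$ for the limiting normal cone, and
$\tilde\partial_{y_k}\psi$ for the projection of $\partial\psi$ onto the
coordinate $y_k$. Besides elementary analysis and the ergodicity of irrational
rotations, we use the following standard facts, for which see \cite{Vinter}.
\begin{itemize}
\item[(F1):] (Ekeland) Let $\Phi\ge0$ be continuous on a complete metric space,
with metric $d_{\cal E}$, and let $\Phi(\bar w)\le\delta^2$, $\delta>0$. Then
some $w'$ with $d_{\cal E}(w',\bar w)\le\delta$ minimizes
$\Phi(.)+\delta\, d_{\cal E}(.,w')$.
\item[(F2):] If $e$ minimizes a finite sum of locally Lipschitz functions
$\psi_j$ over a closed subset $C$ of a Euclidean space, then
$0\in\sum_j\partial\psi_j(e)+N_C(e)$. The multifunctions $\partial\psi_j$ and
$N_C$ have closed graphs, and $\partial\psi_j$ is bounded by any local Lipschitz
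constant of $\psi_j$.
\item[(F3):] If $\psi$ is Lipschitz near $z$, then $\zeta\in\co\partial\psi(z)$
if and only if, for all $\xi$,
\[
\zeta\cdot\xi\le\psi^\circ(z;\xi):=
\limsup_{z'\to z,\ s\downarrow0}\ s^{-1}\big(\psi(z'+s\xi)-\psi(z')\big).
\]
\item[(F4):] (Aumann) If a multifunction on an interval has an
${\cal L}\times{\cal B}$ (Lebesgue $\times$ Borel) measurable graph, then the
set where it is non-empty is measurable, and it has a selector on that set.
\end{itemize}

\section{The Necessary Conditions}

We first merge the control and the history. Let $I:=[S-h,T]$ and put
\[
v(t):=d(t),\ V(t):=D(t)\ \text{ on }[S-h,S),\qquad
v(t):=(0,u(t)),\ V(t):=\{0\}\times U(t)\ \text{ on }[S,T].
\]
Outside $I$ put $v(t):=0$ and $V(t):=\{0\}\subset\R^{n+m}$. Take $t\in I$,
$y=(y_0,\dots,y_N)\in(\R^n)^{N+1}$ and
$\nu=(\nu_0,\dots,\nu_N)\in(\R^{n+m})^{N+1}$, and define
$F(t,y,\nu)=(f,L)(t,y,\nu)$ as follows. If $t<S$, it is $(0,\Lambda(t,\nu_0))$.
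If $t\ge S$, it is the value of the original pair $(f,L)$ when the $k$'th state
and control arguments are
\[
\nu_k\ \text{ if } t-h_k<S,\qquad
(y_k,\text{ the $\R^m$ component of }\nu_k)\ \text{ if } t-h_k\ge S .
\]
Thus $F$ does not depend on $y_k$ when $t<S+h_k$, and we may set $x(t):=0$ for
$t<S$. The problem of \cite{BV} now reads
\[
(P)\left\{
\begin{array}{l}
\text{Minimize }\ \displaystyle g(x(S),x(T))+\int_I L(t,x[t],v[t])\,dt\\[2mm]
\text{over } x(.)\in W^{1,1}([S,T];\R^n)\text{ and selectors } v(.)\text{ of } V(.)
\text{ satisfying}\\[1mm]
\dot x(t)=f(t,x[t],v[t])\ \text{ a.e. } t\in[S,T],\qquad (x(S),x(T))\in C .
\end{array}\right.
\]
A pair $(x,v)$ is a {\it feasible process} if it meets these constraints and its
cost integrand is integrable. A feasible process $(\bar x,\bar v)$ is an
{\it $L^\infty$ local minimizer} if, for some $\epsilon>0$, no feasible process
with $\|x-\bar x\|_{L^\infty}\le\epsilon$ has smaller cost. Write
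$\bar e:=(\bar x(S),\bar x(T))$. The hypotheses are those of \cite{BV}. For some
$\epsilon>0$:
\begin{itemize}
\item[(H1):] $C$ is closed, and $g$ is Lipschitz on $\bar e+\epsilon\B$.
\item[(H2):] The graph of $V(.)$, and $F(.,y,.)$ for each $y$, are
${\cal L}\times{\cal B}$ measurable.
\item[(H3):] For a.e.\ $t\in I$ and all
$\nu\in V(t-h_0)\times\dots\times V(t-h_N)$, the function $F(t,.,\nu)$ is
$k_F(t,\nu)$-Lipschitz on $\bar x[t]+\epsilon\B$. Here $k_F\geq 0$ is a finite
Borel function and $t\mapsto k_F(t,\bar v[t])$ is integrable.
\end{itemize}

Given $\lambda\ge0$ and $p(.):[S,T]\to\R^n$, define
\[
H(t,y,\nu):=p(t)\cdot f(t,y,\nu)-\lambda L(t,y,\nu),
\]
the first term being zero for $t<S$. Let $\nu^k(t,a)$ be the vector
$\bar v[t+h_k]$ with its $k$'th entry, which is $\bar v(t)$, replaced by $a$, and
define
\[
{\cal H}(t,a):=\sum_{k:\ t+h_k\le T}H\big(t+h_k,\bar x[t+h_k],\nu^k(t,a)\big).
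\]
Finally, a {\it mixture} at time $t$ of selectors $v_1,\dots,v_l$ is a vector
$\nu$ such that
\[
\nu_k\in\{\bar v(t-h_k),v_1(t-h_k),\dots,v_l(t-h_k)\},\qquad k=0,\dots,N .
\]
Note that $\bar v$ is always allowed as an ingredient.

\begin{thm}\label{main}
Suppose that $(\bar x,\bar v)$ is an $L^\infty$ local minimizer for $(P)$ and
that (H1)--(H3) hold. Then there are $\lambda\ge0$ and
$p_k\in W^{1,1}([S-h_k,T];\R^n)$, $k=0,\dots,N$, with
\begin{equation}\label{pk}
\dot p_k=0\ \text{ on }[S-h_k,S],\qquad
p_k=0\ \text{ on }[\max\{T-h_k,S\},T]\qquad(k=1,\dots,N),
\end{equation}
such that the following hold with $p:=\sum_{k=0}^Np_k$ on $[S,T]$.
\begin{itemize}
\item[(a):] $(\lambda,p)\ne0$.
\item[(b):] $\big(-\dot p_k(t-h_k)\big)_{k=0}^N\in
\co\partial_yH(t,\bar x[t],\bar v[t])$ for a.e.\ $t\in[S,T]$.
\item[(c):] The inequality
\begin{equation}\label{W}
\int_IH(t,\bar x[t],v[t])\,dt\le\int_IH(t,\bar x[t],\bar v[t])\,dt
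\end{equation}
holds for every selector $v$ of $V$ for which the left integrand is integrable,
provided that either
\begin{itemize}
\item[(i)] the delays have rank at most two, or
\item[(ii)] for some integrable $\beta(.)$ and a.e.\ $t\in I$, we have
$H(t,\bar x[t],\nu)\ge\beta(t)$ for all mixtures $\nu$ of $v$ at $t$.
\end{itemize}
\item[(d):] $(p(S),-p(T))\in\lambda\,\partial g(\bar e)+N_C(\bar e)$.
\end{itemize}
Furthermore, whatever the rank,
\begin{itemize}
\item[(b$^*$):] $-\dot p(t)\in\sum_{k:\ t+h_k\le T}
\co\tilde\partial_{y_k}H(t+h_k,\bar x[t+h_k],\bar v[t+h_k])$
for a.e.\ $t\in[S,T]$.
\item[(c$^*$):] ${\cal H}(t,\bar v(t))=\max_{a\in V(t)}{\cal H}(t,a)$
for a.e.\ $t\in I$.
\end{itemize}
\end{thm}

The proof occupies Section \ref{proof}.

{\bf Comments}
\begin{itemize}
\item[(a):] The one substantive difference from \cite[Thm.~2.1]{BV} is the
proviso `(i) or (ii)'. We have also made the measurability of $\Lambda$
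explicit, and kept in ${\cal H}$ the term $-\lambda\Lambda(t,a)$ for $t<S$, which
is missing from the corresponding formula in \cite{BV}.
\item[(b):] Alternative (i) covers all problems with $N\le2$ and all problems
with commensurate delays. Alternative (ii) is automatic, for any delays, in each
of these cases: $F(t,\bar x[t],\nu)$ has an integrable bound over all admissible
$\nu$; $F$ is bounded on bounded sets and $v,\bar v$ are bounded; the history is
fixed and only the state is delayed.
\end{itemize}

\section{Sharpness of the Integral Weierstrass Condition}

The number two in alternative (i) cannot be improved for any choice of delays.

\begin{thm}\label{counter}
Take any delays of rank at least three. There is a problem $(P)$ with these
delays, an $L^\infty$ local minimizer $(\bar x,\bar v)$ satisfying (H1)--(H3),
and a selector $v$ with $F(t,\bar x[t],v[t])$ bounded, such that \eqref{W} fails
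for all multipliers that satisfy \eqref{pk}, (a), (b) and (d).
\end{thm}

The proof is given in Section \ref{example}. It is not needed for
Thm.~\ref{main}.

{\bf Comments}
\begin{itemize}
\item[(a):] In the example the control takes two values and $F$ is independent
of the state, so nonsmoothness plays no part. The affected passage of \cite{BV}
is Step 5 of Section 4. It relies on a set of small measure which, together with
its complement, is stable under all the delays.
\item[(b):] The example was suggested by one-ended spanning trees in measured
graph theory \cite{Timar,CGMT}, where two-ended graphs are the exceptional case,
as rank two is here. No result from that theory is used.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{proof}

The arithmetic of the delays enters the main argument only through the next
lemma.

\begin{lem}\label{partition}
For each $\sigma>0$ there are a partition of $\R$ into Borel sets
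$A_1,\dots,A_M$ and a Borel set $B$ such that
$\meas((A_j\cup B)\cap I)\le\sigma$ for every $j$ and, whenever $t\notin B$, the
points $t-h_0,\dots,t-h_N$ all lie in the same $A_j$.
\end{lem}

\begin{proof}
Given $M$, the pigeonhole principle provides an integer $\omega\ge1$ such that
each $\omega h_k$ is within $M^{-2}$ of an integer. Put
\[
A_j:=\{t:\omega t\in[\tfrac{j-1}M,\tfrac jM)+\Z\},\qquad
B:=\{t:\operatorname{dist}(\omega t,\tfrac1M\Z)\le M^{-2}\}.
\]
The second property is clear. The set $A_j\cup B$ meets every unit interval in
measure at most $3/M$, so the first holds for large $M$.
\end{proof}

Write $H^\circ(t;\xi)$ for the derivative in (F3) of $H(t,.,\bar v[t])$ at
$\bar x[t]$. It is measurable in $t$, Lipschitz in $\xi$, and bounded in modulus
by $(\lambda+\|p\|_{L^\infty})k_F(t,\bar v[t])|\xi|$. By (F3) and Lebesgue
differentiation for rational $\xi$, condition (b) is equivalent to
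\begin{equation}\label{bint}
\sum_{k=0}^N\xi_k\cdot\big(p_k(t_1-h_k)-p_k(t_2-h_k)\big)\le
\int_{t_1}^{t_2}H^\circ(t;\xi)\,dt
\quad\text{for all }\xi\text{ and }S\le t_1<t_2\le T .
\end{equation}
Fix $\epsilon\le1$ that serves both for local optimality and for (H1)--(H3),
and put
\[
\rho(t,\nu):=1+k_F(t,\nu)+|F(t,\bar x[t],\nu)| .
\]
We begin under one additional hypothesis.
\begin{itemize}
\item[(A):] There is $\kappa\in L^1(I)$ such that $\rho(t,v[t])\le\kappa(t)$
a.e., for each selector $v$ of $V$.
\end{itemize}

{\bf Step 1:} {\it Under (H1)--(H3) and (A), there are multipliers that satisfy
\eqref{pk}, (a), (b), (d), and \eqref{W} for all selectors.}

Compose $g$ and $F(t,.,\nu)$ with the projections onto $\bar e+\epsilon\B$ and
$\bar x[t]+\epsilon\B$. This changes nothing on these balls. It makes $g$
globally Lipschitz, and makes $F(t,.,v[t])$ globally $\kappa(t)$-Lipschitz and
bounded by $\kappa(t)$.

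Let $Y$ be the Hilbert space of functions $y=(y_0,\dots,y_N)$ on $I$ with
$y_k(t)=0$ for $t<S+h_k$ and $\|y\|^2:=\int_I\kappa|y|^2dt<\infty$. Let
${\cal W}$ be the set of triples $w=(e,y,v)$ in which $e=(e_0,e_1)\in C$,
$y\in Y$ and $v$ is a selector of $V$, taken modulo null sets. By the
Borel--Cantelli lemma, ${\cal W}$ is complete in the metric
\[
d_{\cal E}(w,w'):=|e-e'|+\|y-y'\|+\meas\{t\in I:v(t)\ne v'(t)\}.
\]
With $\bar J$ denoting the cost of $(\bar x,\bar v)$, define
\begin{align*}
x_w(t)&:=e_0+\int_S^tf(s,y(s),v[s])\,ds\quad(S\le t\le T),\qquad
x_w(t):=0\quad(t<S),\\
G(w)&:=\Big(g(e)+\int_IL(t,y(t),v[t])\,dt-\bar J,\ \ e_1-x_w(T),\ \ y-x_w[.]\Big)
\in\R\times\R^n\times Y .
\end{align*}
At $\bar w:=(\bar e,\bar x[.],\bar v)$ we have $x_{\bar w}=\bar x$ and
$G(\bar w)=0$. Since $\int_I\kappa|y-y'|\,dt\le\|\kappa\|_{L^1}^{1/2}\|y-y'\|$,
there is a constant $c$ such that
\begin{multline}\label{lip}
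\|x_w-x_{w'}\|_{L^\infty}+\|G(w)-G(w')\|\\
\le c\Big(|e-e'|+\|y-y'\|+\int_I|F(t,y(t),v[t])-F(t,y(t),v'[t])|\,dt\Big).
\end{multline}
The last integrand is at most $2\kappa$ and vanishes off a set of measure at
most $(N+1)d_{\cal E}(w,w')$. So $x_w$ and $G(w)$ depend continuously on $w$.

Let $\delta_i:=2^{-i}$. Let $G^i(w)$ be $G(w)$ with its first component $G_0(w)$
replaced by $(G_0(w)+\delta_i^2)^+$. Then $\|G^i(\bar w)\|=\delta_i^2$, and (F1)
yields $w_i=(e^i,y^i,v^i)$ with $d_{\cal E}(w_i,\bar w)\le\delta_i$ and
\[
r_i:=\|G^i(w_i)\|\le\|G^i(w)\|+\delta_i\,d_{\cal E}(w,w_i)
\qquad\text{for all }w\in{\cal W}.
\]
In particular $r_i\le2\delta_i^2$. Also $r_i>0$ for large $i$. Indeed
$x_{w_i}\to\bar x$ uniformly, so if $r_i=0$ and $i$ is large, then the
projections are inactive and $(x_{w_i},v^i)$ is a feasible process of cost at
most $\bar J-\delta_i^2$, contrary to local optimality.

Define the unit vector $\mu_i=(\lambda_i,\eta_i,q^i):=G^i(w_i)/r_i$, in which
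$\lambda_i\ge0$. Put $b:=G(w)-G(w_i)$. As $(s+s')^+\le|s^++s'|$ for real $s,s'$,
\[
\|G^i(w)\|\le\|r_i\mu_i+b\|\le\frac{r_i^2+\|r_i\mu_i+b\|^2}{2r_i}
=r_i+\langle\mu_i,b\rangle+\frac{\|b\|^2}{2r_i}.
\]
We arrive at the basic inequality: for all $w\in{\cal W}$,
\begin{equation}\label{basic}
\langle\mu_i,G(w_i)-G(w)\rangle\le
\frac{\|G(w)-G(w_i)\|^2}{2r_i}+\delta_i\,d_{\cal E}(w,w_i).
\end{equation}
To evaluate its left side, extend $q^i$ by zero beyond $T$ and put
\begin{equation}\label{defp}
p^i_0(s):=\eta_i+\int_s^\infty\kappa q_0^i\,dt,\qquad
p^i_k(s):=\int_{s+h_k}^\infty\kappa q_k^i\,dt\quad(k\ge1),\qquad
p^i:=\sum_kp_k^i .
\end{equation}
These functions satisfy \eqref{pk}. Moreover $p^i(T)=\eta_i$ and
$\langle q^i,x_w[.]\rangle=-\int_S^T\dot p^i\cdot x_w\,dt$. Let $H^i$ be the
function $H$ formed with $(\lambda_i,p^i)$. Integration by parts gives
\begin{equation}\label{lagr}
\langle\mu_i,G(w)\rangle=\lambda_i(g(e)-\bar J)-(p^i(S),-p^i(T))\cdot e
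+\langle q^i,y\rangle-\int_IH^i(t,y(t),v[t])\,dt .
\end{equation}

Pass to a subsequence along which $\mu_i$ converges weakly to some
$(\lambda,\eta,q)$, and define $p_k$ and $p$ from this limit as in \eqref{defp}.
Then \eqref{pk} holds, and $p_k^i\to p_k$ pointwise. The convergence is uniform,
since the $p^i_k$ are equicontinuous by the Cauchy--Schwarz inequality. Because
$\sum_i\delta_i<\infty$, we also have, for a.e.\ $t\in I$,
\begin{equation}\label{ae}
y^i(t)\to\bar x[t]\qquad\text{and}\qquad v^i[t]=\bar v[t]\ \text{ for all large }i .
\end{equation}
We now vary $e$, $y$ and $v$ in \eqref{basic}, one at a time, using
\eqref{lagr} on the left and \eqref{lip} on the right.

{\it Variation of $e$: condition (d).} Taking $w=(e,y^i,v^i)$, we see that $e^i$
minimizes
\[
\lambda_ig(e)-(p^i(S),-p^i(T))\cdot e+\frac{c^2}{2r_i}|e-e^i|^2+\delta_i|e-e^i|
\]
over $C$. By (F2),
$(p^i(S),-p^i(T))\in\lambda_i\partial g(e^i)+N_C(e^i)+\delta_i\B$, and (d)
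follows in the limit.

{\it Variation of $y$: conditions (a) and (b).} Take $\phi\in Y$ with
$\|\phi\|\le1$, and $w=(e^i,y^i-s_i\phi,v^i)$ with $s_i:=r_i\delta_i$. After
division by $s_i$,
\begin{equation}\label{yvar}
\langle q^i,\phi\rangle\le
\int_I\frac{H^i(t,y^i(t),v^i[t])-H^i(t,y^i(t)-s_i\phi(t),v^i[t])}{s_i}\,dt
+(c^2+1)\delta_i .
\end{equation}
The integrand is bounded in modulus by $\alpha_i\kappa|\phi|$, where
$\alpha_i:=\lambda_i+\|p^i\|_{L^\infty}$. The choice $\phi=q^i$ therefore gives
\[
1=\lambda_i^2+|\eta_i|^2+\|q^i\|^2\le
\alpha_i^2+\alpha_i\|\kappa\|_{L^1}^{1/2}+(c^2+1)\delta_i .
\]
So $\lambda+\|p\|_{L^\infty}=\lim\alpha_i>0$, which is (a).

Now keep $\phi$ fixed. Replacing $H^i$ by $H$ changes the integrand in
\eqref{yvar} by at most
$(|\lambda_i-\lambda|+\|p^i-p\|_{L^\infty})\kappa|\phi|$. Hence \eqref{ae},
Fatou's lemma and the definition of $H^\circ$ give
\[
\langle q,\phi\rangle\le\int_IH^\circ(t;\phi(t))\,dt .
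\]
By homogeneity this holds for every $\phi\in Y$. Choose
$\phi_k:=\xi_k\chi_{[t_1,t_2]\cap[S+h_k,\infty)}$. When $t<S+h_k$, we have
$q_k(t)=0$ and $H^\circ(t;\xi)$ is independent of $\xi_k$. So we obtain
\eqref{bint}, which is (b).

{\it Variation of $v$: inequality \eqref{W}.} Fix $i$ and a selector $v$. Take
$\sigma>0$ and the sets of Lemma \ref{partition}. Let $v^{ij}$ equal $v$ on $A_j$
and $v^i$ elsewhere, and put
\[
\Delta_j(t):=F(t,y^i(t),v^{ij}[t])-F(t,y^i(t),v^i[t]).
\]
Define $\Delta(t)$ in the same way, with $v$ in place of $v^{ij}$. Apply
\eqref{basic} to $w=(e^i,y^i,v^{ij})$ and add over $j$:
\begin{equation}\label{sum}
\int_I(p^i,-\lambda_i)\cdot\sum_j\Delta_j\,dt\le
\frac{c^2}{2r_i}\sum_j\|\Delta_j\|_{L^1}^2+\delta_i\meas I .
\end{equation}
Off $B$ we have $\Delta_j=\chi_{A_j}\Delta$. At each $t$, at most $N+1$ of the
$\Delta_j(t)$ are non-zero, and $|\Delta_j|,|\Delta|\le2\kappa$. Consequently
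\[
\Big\|\sum_j\Delta_j-\Delta\Big\|_{L^1}\le2(N+2)\int_{B\cap I}\kappa\,dt,\qquad
\sum_j\|\Delta_j\|_{L^1}^2\le
4(N+1)\|\kappa\|_{L^1}\max_j\int_{(A_j\cup B)\cap I}\kappa\,dt .
\]
Both bounds tend to zero with $\sigma$. Thus \eqref{sum} yields
\[
\int_I\big(H^i(t,y^i(t),v[t])-H^i(t,y^i(t),v^i[t])\big)\,dt\le\delta_i\meas I .
\]
Let $i\to\infty$. By \eqref{ae} and dominated convergence, \eqref{W} holds.

{\bf Step 2:} {\it Under (H1)--(H3) alone, there are multipliers that satisfy
\eqref{pk}, (a), (b), (d), and \eqref{W} for all tame selectors, as defined next.}

Given selectors $v_1,\dots,v_l$, let $\rho^*(t)<\infty$ be the maximum of
$\rho(t,\nu)$ over their finitely many mixtures $\nu$ at $t$. Call a single
selector {\it tame} if its function $\rho^*$ is integrable. By (H3) and
feasibility, $\bar v$ is tame. For $K=1,2,\dots$ put
\[
Z_K:=\{t\in I:\rho^*(t)>K\},\qquad E_K:=\bigcup_{k=0}^N(Z_K-h_k),
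\]
and let the {\it truncation} $v_j^K$ equal $\bar v$ on $E_K$ and $v_j$ elsewhere.
At a time $t\in Z_K$, the only mixture of the truncations is $\bar v[t]$.
Also, $E_K$ decreases to the empty set. Hence:
\begin{itemize}
\item[(T1):] Every mixture $\nu$ of $v_1^K,\dots,v_l^K$ at $t$ satisfies
$\rho(t,\nu)\le K+\rho(t,\bar v[t])$. In particular, each $v_j^K$ is tame.
\item[(T2):] For each $t$, $v_j^K[t]$ is a mixture of $v_j$, and it equals
$v_j[t]$ for all large $K$.
\end{itemize}

Let ${\cal M}$ be the set of $\pi=(\lambda,p_0,\dots,p_N)$ that satisfy
\eqref{pk}, (b), (d), $\lambda\ge0$ and $\lambda+\|p\|_{L^\infty}=1$. Its
definition does not involve $V$. It is compact for uniform convergence. Indeed,
its elements satisfy $|p_k(T)|\le1$ and $|\dot p_k(t-h_k)|\le k_F(t,\bar v[t])$
on $[S,T]$, with $\dot p_k=0$ on the rest of its domain. So Ascoli's theorem
applies, and limits are absolutely continuous. Conditions \eqref{pk}, (d) and
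the normalization pass to the limit. So does \eqref{bint}, because
$H^\circ(t;\xi)$ is $k_F(t,\bar v[t])|\xi|$-Lipschitz in $(\lambda,p(t))$.

For tame $v$, let $\Theta_v(\pi)$ be the left side of \eqref{W} minus the right
side. This is a continuous function on ${\cal M}$. Take tame selectors
$v_1,\dots,v_l$. The process $(\bar x,\bar v)$ remains a local minimizer when
$V(t)$ is reduced to $\{\bar v(t),v_1^K(t),\dots,v_l^K(t)\}$, and the reduced
problem satisfies (A), by (T1). After scaling, Step 1 gives $\pi^K\in{\cal M}$
with $\Theta_{v_j^K}(\pi^K)\le0$ for $j=1,\dots,l$. By (T2), tameness and
dominated convergence,
\[
\sup_{\cal M}|\Theta_{v_j^K}-\Theta_{v_j}|\le
\int_I|F(t,\bar x[t],v_j^K[t])-F(t,\bar x[t],v_j[t])|\,dt\to0
\qquad(K\to\infty).
\]
So any cluster point $\pi$ of the $\pi^K$ has $\Theta_{v_j}(\pi)\le0$ for all
$j$. The closed sets $\{\Theta_v\le0\}\subset{\cal M}$, $v$ tame, therefore have
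the finite intersection property. By compactness they have a common point, which
we fix for the rest of the proof.

{\bf Step 3:} {\it These multipliers also satisfy (c), (b$^*$) and (c$^*$).}

{\it Condition (c), case (ii).} The truncations $v^K$ of the single selector $v$
are tame, so they satisfy \eqref{W}. By (T2), the integrands
$H(t,\bar x[t],v^K[t])$ are bounded below by $\beta(t)$ and converge to
$H(t,\bar x[t],v[t])$. Apply Fatou's lemma.

{\it Condition (c), case (i).} Here we truncate on larger sets, using the
following fact. Its proof is in the Appendix.

\begin{lem}\label{finite}
Suppose the delays have rank at most two. Given a measurable set $Z\subset I$,
form a graph on $\R$ by joining $t-h_j$ to $t-h_k$ for all $t\in Z$ and all
$j,k$. If $\meas Z$ is small enough, then almost every point lies in a finite
connected component.
\end{lem}

Form the sets $Z_K$ and $E_K$ for the single selector $v$, and fix $K_0$ such that
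the lemma applies to $Z=Z_{K_0}$. Let $\tilde E_K$ be the union of the components
that meet $E_K$. It is measurable, being built from $E_K$ and $Z$ by countably
many translations, intersections and unions. Let $\tilde v^K$ equal $\bar v$ on
$\tilde E_K$ and $v$ elsewhere. Since $\tilde E_K\supset E_K$, (T1) persists, so
$\tilde v^K$ satisfies \eqref{W}. A finite component misses $E_K$ for large $K$,
so (T2) persists for a.e.\ $t$. If $t\in Z$, all the points $t-h_k$ lie in one
component, and $\tilde v^K[t]$ is either $v[t]$ or $\bar v[t]$. If $t\in I\setminus Z$,
then $|H(t,\bar x[t],\tilde v^K[t])|\le K_0$. Dominated convergence now gives
\eqref{W} for $v$.

{\it Condition (b$^*$).} If $t+h_k\le T$, project the inclusion (b) at time
$t+h_k$ onto the coordinate $y_k$. If $t+h_k>T$, then $\dot p_k(t)=0$ by
\eqref{pk}. Add over $k$.

{\it Condition (c$^*$).} Suppose it fails. By (F4) there are a set $E\subset I$
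of positive measure and a measurable $a(t)\in V(t)$ with
${\cal H}(t,a(t))>{\cal H}(t,\bar v(t))$ on $E$. Shrink $E$, keeping its measure
positive, so that its diameter is less than every $h_{k+1}-h_k$ and the numbers
$\rho(t+h_k,\nu^k(t,a(t)))$, for $t\in E$ and $t+h_k\le T$, are bounded. Let $v$
equal $a$ on $E$ and $\bar v$ elsewhere. At any time, $v[.]$ and $\bar v[.]$
differ in at most one entry. Hence $v$ is tame and
\[
\Theta_v=\int_E\big({\cal H}(t,a(t))-{\cal H}(t,\bar v(t))\big)\,dt>0 .
\]
This contradicts Step 2, and the proof is complete. \qed

\section{Proof of Theorem \ref{counter}}\label{example}

Rescale time so that $h=1$, and write
$\nabla u(t):=\sum_{k=1}^N|u(t)-u(t-h_k)|$. The example rests on a weighted
Poincar\'e inequality.

\begin{lem}\label{poincare}
Suppose the delays have rank at least three. There is a Borel function
$\gamma:\R\to[0,\infty)$, vanishing outside $[-1,3]$, such that every measurable
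$u:\R\to\{0,1\}$ satisfies
\[
\theta(1-\theta)\le2\int\gamma\,\nabla u\,dt,\qquad
\text{where }\theta:=\int_0^1u\,dt .
\]
\end{lem}

\begin{proof}
Choose three rationally independent delays. For $j\ge1$ put $Q:=2^{j+1}$. The
$(Q+1)^3$ combinations of these delays with coefficients in $\{0,\dots,Q\}$ are
distinct and lie in $[0,3Q]$, so two of them differ by at most $3/Q^2$. Thus some
$\tau_j\in(0,4^{-j}]$ is a sum of at most $6\cdot2^j$ terms $\pm h_k$. The terms
can be ordered so that all partial sums lie in $[-1,1]$. While both signs are
available, take a negative term if the current sum is non-negative and a positive
one otherwise. After that, the sums move monotonically to $\tau_j$. Letting
$\sigma_{jl}\in[-1,1]$ be the larger of the $(l-1)$'th and $l$'th partial sums,
we have
\begin{equation}\label{path}
|u(s+\tau_j)-u(s)|\le\sum_l\nabla u(s+\sigma_{jl}).
\end{equation}

For $t\in[0,1]$ put $R_0(t):=t$, and let $R_j(t)\in[0,4^{-j}]$ be the remainder
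of $R_{j-1}(t)$ on division by $\tau_j$. The map $R_j$ is a translation on each
of finitely many intervals. Also, $R_{j-1}(t)$ is reached from $R_j(t)$ by at
most $1/\tau_j$ steps of length $\tau_j$ inside $[0,4^{1-j}]$. So there is a
finite constant $c_j$ such that, for every continuous $\varphi$,
\begin{equation}\label{rem}
\int_0^1|\varphi(R_{j-1}(t))-\varphi(R_j(t))|\,dt\le
c_j\int_0^{4^{1-j}}|\varphi(s+\tau_j)-\varphi(s)|\,ds .
\end{equation}
Define
\[
\gamma:=\sum_{j\ge1}c_j\sum_l\chi_{[\sigma_{jl},\,\sigma_{jl}+6\cdot4^{-j}]} .
\]
These intervals lie in $[-1,3]$ and have total length at most
$\sum_j36\cdot2^{-j}<\infty$. So almost every point lies in only finitely many of
them, and $\gamma$ is finite a.e., however large the $c_j$ may be. Redefine it as
$0$ where it is infinite.

Take $J\ge1$, and let $\varphi_J(t)$ be the mean of $u$ over
$[t,t+2\cdot4^{-J}]$. Its oscillation on $[0,4^{-J}]$ is at most $\frac12$.
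Put $\Sigma_J(t):=\sum_{j=1}^J|\varphi_J(R_{j-1}(t))-\varphi_J(R_j(t))|$. Then
\begin{equation}\label{two}
\varphi_J(t)-\varphi_J(t')\le\tfrac12+\Sigma_J(t)+\Sigma_J(t')
\qquad\text{for }t,t'\in[0,1].
\end{equation}
By \eqref{rem}, Fubini's theorem and \eqref{path},
\[
\int_0^1\Sigma_J\,dt\le\sum_{j=1}^Jc_j\int_0^{6\cdot4^{-j}}|u(s+\tau_j)-u(s)|\,ds
\le\int\gamma\,\nabla u\,dt .
\]
Integrate \eqref{two} over the set where $u(t)=1$ and $u(t')=0$, which has
measure $\theta(1-\theta)$. The last two terms together contribute at most
$\int_0^1\Sigma_J\,dt$. Since $\varphi_J\to u$ in $L^1(0,1)$, we obtain
$\theta(1-\theta)\le\frac12\theta(1-\theta)+\int\gamma\,\nabla u\,dt$ in the
limit.
\end{proof}

Now take $[S,T]=[-2,3]$, $D(t)\equiv\{0\}$, $g\equiv0$ and $\Lambda\equiv0$, and
consider
\[
\left\{
\begin{array}{l}
\text{Minimize }\ \displaystyle
4\int_{-2}^3\gamma(t)\nabla u(t)\,dt-\int_0^1u(t)\,dt\\[3mm]
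\text{subject to }\ \dot x(t)=u(t)\in\{0,1\},\qquad
(x(-2),x(3))\in\{0\}\times\R .
\end{array}\right.
\]
Hypotheses (H1)--(H3) hold, with $k_F\equiv0$, at the process $\bar x\equiv0$,
$\bar u\equiv0$, which has cost zero. A feasible process with
$\|x\|_{L^\infty}\le\frac12$ has $\theta\le\frac12$. By Lemma \ref{poincare}, its
cost is at least $2\theta(1-\theta)-\theta\ge0$. So $(\bar x,\bar u)$ is an
$L^\infty$ local minimizer.

Conditions \eqref{pk} and (b) force $p$ to be constant, and (d) gives $p(T)=0$.
Hence $p\equiv0$, and $\lambda>0$ by (a). For the control $u\equiv1$ on $[-2,3]$
we have $\gamma\nabla u=0$ on $[-2,3]$, so $(f,L)=(1,-\chi_{[0,1]})$ is bounded
along it. For this control, \eqref{W} reads $\lambda\le0$, which is false. \qed

\section{Appendix}

It remains to prove Lemma \ref{finite}. The additive group generated by the
delays has at most two generators. After rescaling time, we may therefore assume
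that $h_k\in a_k\alpha+\Z$ for each $k$, where $\alpha$ is irrational and the
$a_k$ are integers. Put $R:=\max_k|a_k|$ and suppose that $\meas Z<1/(2R+1)$.
The image $Z'$ of $\bigcup_{|a|\le R,\,a\in\Z}(Z+a\alpha)$ in $\R/\Z$ then has
measure less than one. By ergodicity of the rotations by $\pm\alpha$, for a.e.\
$s$ there are integers $l_-<0<l_+$ such that $s+l_\pm\alpha\notin Z'$ modulo $1$.

Fix such an $s$. Say that a point of $s+l\alpha+\Z$, $l\in\Z$, has {\it index}
$l$. The index is unique because $\alpha$ is irrational. Each edge in the
component of $s$ arises from a point $t\in Z$ that has some index $l$, and the
choice of $l_\pm$ forces $|l-l_\pm|>R$. The two ends of the edge have indices
within $R$ of $l$. They therefore lie strictly on the same side of $l_+$, and
likewise of $l_-$. As $s$ has index $0$, all indices in its component lie between
$l_-$ and $l_+$. The component is contained in the bounded set
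$\{s\}\cup[S-2h,T]$, so it has only finitely many points of each index. Hence it
is finite. \qed

\end{document}
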